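\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\mathrm{Lap}}
\newcommand{\poi}{\mathrm{Poi}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tv}{d_{\mathrm{TV}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\xhdr}[1]{\par\vspace{2mm}\noindent{\bf #1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{Optimal Additive Error for Differentially Private Continual Release\\ of Streaming Frequency Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A private continual release algorithm reads a stream of $T$ items from a universe of size $n$ and publishes an estimate after every item, and the whole sequence of estimates must be $\eps$-differentially private. Epasto, Mao, Mu\~noz Medina, Mirrokni, Vassilvitskii and Zhong showed that the $\ell_p$ frequency moment can be released in this way with relative error $1+\eta$ and additive error $(\log(Tn)/(\eta\eps))^{O(\max(1,p))}$. Their space is the same quantity times $\max(1,n^{1-2/p})$.

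For every $p\geq 0$, we determine the best possible additive error up to a factor that depends only on $p$. When $1/(\eps\eta)\leq\sqrt T$ it is
\[
\Theta\left(\eta\cdot\left(\frac{\log T+\log^2(1/\eta)}{\eps\eta}\right)^{\max(1,p)}\right),
\]
and our bounds also match for short streams and for small failure probabilities. The lower bound allows unlimited memory. The algorithm uses $\max(1,n^{1-2/p})\cdot\eta^{-2}\cdot\poly\log(Tn/\eta)$ space and no random oracle. This space does not depend on $\eps$, and for $p\neq1$ it matches the non-private lower bounds up to logarithmic factors.

The main tool is a small-space randomized clock whose probability of being silent at time $t$ is, up to negligible error, an exponential function of the $\ell_p$ moment at time $t$. We privately count how many independent clocks have rung.
\end{abstract}

\section{Introduction}

Statistics of user activity are usually refreshed as events arrive, by a system that cannot afford to keep the events. Each refresh is another opportunity to leak information about an individual. The \emph{continual release} model~\cite{DNPR10,CSS11} therefore asks that the entire sequence of outputs be differentially private (DP), and the \emph{streaming} model~\cite{AMS99} asks that it be produced in one pass with little memory.

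Frequency moments are the standard test of both requirements. The $\ell_p$ frequency moment is $\sum_a f_a^p$, where $f_a$ is the number of occurrences of the element $a$. For $p=0$ it counts the distinct elements, for $p=1$ it counts the events, and for larger $p$ it measures how concentrated the stream is. Epasto et al.~\cite{EMM23} gave the first private continual release algorithm for all $p\geq0$ in small space. For relative error $1+\eta$, both its additive error and its space overhead have the form $(\log(Tn)/(\eta\eps))^{O(\max(1,p))}$.

This leaves two questions. How much additive error does privacy force? And must the memory grow as the privacy requirement becomes stricter? We answer the first up to a constant factor and the second up to logarithmic factors, with a single algorithm.

\subsection{Computational Model}

We use the insertion-only model of~\cite{EMM23}. A stream $\cS=(a_1,\dots,a_T)$ with $a_t\in[n]\cup\{\perp\}$ is fixed in advance, where $\perp$ means that nothing arrives. Two streams are \emph{neighboring} if they differ at one timestamp at most. After reading $a_t$, the algorithm outputs an estimate of the $\ell_p$ frequency moment of $(a_1,\dots,a_t)$. We call $y$ an \emph{$(\alpha,\gamma)$-approximation} to $x$ if $x/\alpha-\gamma\leq y\leq\alpha x+\gamma$.

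Space is measured in words of logarithmically many bits. As in~\cite{EMM23}, the continuous noise added for privacy is sampled exactly, and each noisy value is charged one word. All other data have finite precision, and all hash functions are stored and paid for.

\subsection{Our Results and Comparison to Prior Work}

Let $q=\max(1,p)$, and let $\phi=1$ for $p\leq2$ and $\phi=n^{1-2/p}$ for $p>2$. In this overview we assume $\eps\leq1$, $\eta\leq1/2$ and $1/(\eps\eta)\leq\sqrt T$, and we put
\[
\gamma^*=\frac{1}{\eta^{q-1}}\left(\frac{\log T+\log^2(1/\eta)}{\eps}\right)^{q}.
\]
The formal statements drop the assumption on $T$ and are also tight in the failure probability.

\begin{theorem}[$\ell_p$ Frequency moment, informal version of Theorem~\ref{thm:upper}]
For every $p\geq0$ there is an $\eps$-DP continual release algorithm that, with probability at least $0.9$, outputs a $(1+\eta,O_p(\gamma^*))$-approximation to the $\ell_p$ frequency moment at all timestamps. It uses $O_p(\phi\,\eta^{-2}\log^7(Tn/\eta))$ space.
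\end{theorem}

\begin{theorem}[Lower bound, informal version of Theorem~\ref{thm:lower}]
Every $\eps$-DP algorithm that, with probability at least $0.9$, outputs a $(1+\eta,\gamma)$-approximation at all timestamps has $\gamma=\Omega_p(\gamma^*)$, whatever its space. This holds for every $n$ if $p\geq1$, and for $n\geq T$ if $p<1$.
\end{theorem}

\xhdr{Additive error.}
For fixed $\eps$ and $\eta$, the optimal additive error is thus $\Theta(\log^{\max(1,p)}T)$. Table~\ref{tab:comparison} compares our bounds with earlier ones. Since~\cite{EMM23}, Aamand, Chen and Silwal~\cite{ACS26} have lowered the power of $\log T$ for $p=2$ from $7$ to $4$, under $(\eps,\delta)$-DP and even with deletions. Gogate, Tomashevsky and Zhou~\cite{GTZ26} gave a black-box transformation for monotone statistics. For a statistic of sensitivity one, such as the number of distinct elements or the $\ell_p$ \emph{norm} with $p\geq1$, it has additive error $O(\log^2T/(\eps\eta))$.

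\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{llll}
\toprule
 & \cite{EMM23}, $\eps$-DP & Later work, $(\eps,\delta)$-DP & This paper, $\eps$-DP\\
\midrule
$p=0$ & $O\big(\frac{\log^2T}{\eps\eta^2}\big)$ & $O\big(\frac{\log^2T}{\eps\eta}\big)$ \cite{GTZ26} & $\Theta\big(\frac{\log T+\log^2(1/\eta)}{\eps}\big)$\\
$p=1$ & $O\big(\frac{\log T}{\eps\eta}\big)$ & & $\Theta\big(\frac{\log T+\log^2(1/\eta)}{\eps}\big)$\\
$p=2$ & $\tilde O\big(\frac{\log^7T}{\eps^2\eta^3}\big)$ & $\tilde O_{\eps,\eta}(\log^4T)$ \cite{ACS26} & $\Theta\big(\frac{\log^2 T+\log^4(1/\eta)}{\eps^2\eta}\big)$\\
all $p$ & $\big(\frac{\log T}{\eps\eta}\big)^{O(q)}$ & & $\Theta_p(\gamma^*)$\\
\bottomrule
\end{tabular}
\caption{Additive error at relative error $1+\eta$, for $n=\poly(T)$. The dependence on $\delta$ is omitted.}
\label{tab:comparison}
\end{table}

\xhdr{Space.}
The general algorithm of~\cite{EMM23} uses $\phi\cdot(\log(Tn)/(\eta\eps))^{O(q)}$ space. The transformation of~\cite{GTZ26} runs a non-private algorithm at relative error about $\eps\eta^2$, which costs a factor $\eps^{-2}\eta^{-4}$ with the standard moment sketches. Our bound is free of $\eps$, and its logarithmic exponent is free of $p$.

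Without privacy, and for $\eta$ not too small in terms of $n$, one needs $\Omega(\eta^{-2})$ bits for every $p\neq1$~\cite{Woo04} and $\Omega(n^{1-2/p}\eta^{-2}/\log n)$ bits for $p>2$~\cite{Gan12}. On long streams these bounds survive an additive error $\gamma^*$, because a hard instance can be scaled up by repeating each arrival (for $p=0$, by replacing each element with many distinct copies). So for $p\neq1$ our space is optimal up to logarithmic factors. We do not claim that these factors are optimal, and the specialized algorithms of~\cite{EMM23} for $p\in\{1,2\}$ use less space than ours.

\subsection{Our Techniques}

\xhdr{From moments to counting.}
Let $F(t)$ be the moment at time $t$ and let $\Lambda$ be a scale. Suppose that we have a randomized \emph{clock} that is still silent at time $t$ with probability $e^{-F(t)/\Lambda}$. If we run $K\approx\eta^{-2}$ independent clocks, then the fraction that have rung determines $F(t)$ to within $\eta\Lambda$, as long as $F(t)=O(\Lambda)$. Each clock rings once, so releasing this fraction is a summing problem with total at most $K$. It can be solved with error $\eta K$ and privacy parameter $\eps_0\approx E/(\eta K)$ \emph{with respect to the clocks}, where $E=\log T+\log^2(1/\eta)$.

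\xhdr{Privacy from the distribution of a clock.}
We never bound the sensitivity of a sketch for a fixed choice of hash functions. We show that on neighboring streams the \emph{distributions} of the ringing time are at total variation distance $d=O(\Lambda^{-1/q})$. The clocks are independent, so the privacy loss with respect to the stream is $O(\eps_0Kd)=O(E/(\eta\Lambda^{1/q}))$. These losses form a geometric series over the scales $\Lambda_0,2\Lambda_0,4\Lambda_0,\dots$. The series sums to $\eps$ when $\Lambda_0\approx(E/(\eps\eta))^q$, and then the additive error is $\eta\Lambda_0\approx\gamma^*$. Rare failures of a sketch or of a pseudorandom generator only add a little to $d$, so the privacy guarantee stays pure.

\xhdr{Building a clock.}
We give the elements random weights and ring when a weighted frequency passes a threshold. A small CountSketch finds the weighted frequencies only up to a constant error. This is far too coarse, since the ringing distribution must be right to within about $1/T$. We remove the error by using a random threshold, the $m$-th arrival of a Poisson process. When a weighted frequency $y$ first becomes noticeable, we sample the number of arrivals in $[0,y]$. For this it suffices to flip coins whose bias is proportional to $y$, and \emph{unbiased} coarse estimates of $y$ provide such coins. From then on we follow the element exactly and extend the Poisson process by independent increments. We never learn $y$, yet the ringing time has the correct distribution.

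\xhdr{Lower bound.}
After $B$ copies of one element, each further copy changes the moment by about $B^{p-1}$. For $p>1$, taking $B\approx E/(\eps\eta)$ magnifies the lower bounds for continual counting by this factor, while the relative error is still too small to hide them.

\subsection{Related Work}

Our summing algorithm combines the binary tree mechanism~\cite{DNPR10,CSS11} with private grouping, following Dwork, Naor, Reingold and Rothblum~\cite{DNRR15}; grouping is also used in~\cite{EMM23}. We add a rejection step to get the optimal dependence on the failure probability. Bounding the sensitivity of a sequence of increments is standard in continual release (see, e.g.,~\cite{FHO21}). Lemma~\ref{lem:amplify} is a form of a lemma of Karwa and Vadhan~\cite{KV18}. Treating independent sketches as the individuals of a private mechanism is an idea of Hassidim et al.~\cite{HKMMS20}, who used it for adversarial robustness. Wang, Pinelis and Song~\cite{WPS22} used the randomness of a moment sketch for privacy in the setting of a single release.

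Random scaling followed by CountSketch~\cite{CCF02} comes from precision sampling~\cite{AKO11} and perfect $\ell_p$ sampling~\cite{JW18}, and we use Nisan's generator in the manner of Indyk~\cite{Ind06}. For $p\leq1$, the sketches of Cohen~\cite{Coh17} and of Pettie and Wang~\cite{PW24} are close relatives of our clocks. Exact sampling from coins of unknown bias is the subject of Bernoulli factories~\cite{KO94}.

The $\log T$ term of our lower bound uses the packing argument of~\cite{DNPR10}. The $\log^2(1/\eta)$ term rests on the recent tight lower bound for continual counting, due to Bairaktari, Dahl and Larsen~\cite{BDL26} and to Harrison and Leeman~\cite{HL26}. Streams with deletions are studied in~\cite{JKRSS23,ACS26,Turnstile26}, and sliding windows in~\cite{EMM23}. Our algorithm does not cover these two models.

\section{Preliminaries}

\subsection{Notation}

We fix $p\geq0$, and all implicit constants may depend on $p$. Let $f_a(t)$ be the frequency of $a$ in $(a_1,\dots,a_t)$, and let $F(t)=\sum_{a\in[n]}f_a(t)^p$ with the convention $0^0=0$. The function $F$ is non-decreasing, and $F(t)\leq t^q$. We write $\lap(b)$ for a Laplace variable of scale $b$, $\poi(\mu)$ for a Poisson variable of mean $\mu$, and $\tv$ for total variation distance.

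Throughout, $\eps\in(0,1]$ and $\eta\in(0,1/2]$, and the failure probability is $\xi\in(0,1/10]$. We define
\begin{equation}\label{eq:params}
T_\eps=2+\eps T,\qquad N=\min(1/\eta,T_\eps),\qquad \Delta=\frac{\ln(T_\eps/\xi)+\ln^2N}{\eps},
\end{equation}
and, for $x>0$,
\[
\Gamma(x)=\min(T,x)\cdot\min(T,x/\eta)^{q-1}.
\]
The optimal additive error will be $\Theta(\Gamma(\Delta))$. This is $\Theta(\gamma^*)$ when $\xi=0.1$ and $1/(\eps\eta)\leq\sqrt T$.

\subsection{Differential Privacy}

An algorithm $\mathcal A$ is \emph{$\eps$-DP} if $\Pr[\mathcal A(\cS)\in\mathcal O]\leq e^\eps\Pr[\mathcal A(\cS')\in\mathcal O]$ for all neighboring $\cS,\cS'$ and every set $\mathcal O$ of output sequences. Two streams of integers are neighboring if they differ in one entry, by at most $1$. We use composition, post-processing and group privacy freely~\cite{DR14}.

\begin{theorem}[AboveThreshold, {\cite[Theorem 3.23]{DR14}}]\label{thm:svt}
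Let $g_1,g_2,\dots$ be queries of sensitivity $1$ and let $\alpha\in\mathbb R$. Draw $\hat\alpha=\alpha+\lap(2/\eps)$ once. Reporting the first $i$ with $g_i+\lap(4/\eps)\geq\hat\alpha$, or that there is none, is $\eps$-DP. Here each query receives fresh noise.
\end{theorem}

\begin{lemma}[Independent inputs, cf.~\cite{KV18}]\label{lem:amplify}
Let $\mathcal X$ be finite, and let $\mathcal A$ be an algorithm on $\mathcal X^K$ that is $\eps'$-DP with respect to changing one coordinate. If $\tv(P,P')\leq d$, then for every set $\mathcal O$,
\[
\Pr_{x\sim P^K}[\mathcal A(x)\in\mathcal O]\leq\exp\big((e^{\eps'}-1)Kd\big)\Pr_{x\sim (P')^K}[\mathcal A(x)\in\mathcal O].
\]
\end{lemma}
\begin{proof}
Switch the coordinates from $P'$ to $P$ one at a time. In one step, let $\psi(z)$ be the probability of $\mathcal O$ given that the switched coordinate equals $z$. Then $\max\psi\leq e^{\eps'}\min\psi$, so
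\[
\E_P\psi-\E_{P'}\psi\leq d(\max\psi-\min\psi)\leq d(e^{\eps'}-1)\E_{P'}\psi.
\]
Each step thus multiplies the probability by at most $1+d(e^{\eps'}-1)$.
\end{proof}

\subsection{Probability Tools}

\begin{lemma}[Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Mas90}]\label{lem:dkw}
The empirical distribution function of $K$ independent samples is everywhere within $z$ of the true distribution function, except with probability $2e^{-2Kz^2}$.
\end{lemma}

\begin{lemma}\label{lem:poisson}
Let $X$ be the sum of a $[0,1]$-valued function $\psi$ over the points of a Poisson point process. Then $\Pr[X>2\E X+z]\leq e^{-z}$.
\end{lemma}
\begin{proof}
If $\nu$ is the mean measure, then $\E e^X=\exp\int(e^\psi-1)\,d\nu\leq e^{2\E X}$. Apply Markov's inequality.
\end{proof}

\begin{theorem}[Nisan's generator~\cite{Nis92}]\label{thm:nisan}
For $k\geq2$, $b,\omega\geq1$ and $\zeta\in(0,1)$, there is a generator that expands a seed of $s=O((b+\log(k\omega/\zeta))\log k)$ bits into $k$ blocks of $b$ bits, with the following properties. Each block can be computed from the seed in $O(s)$ bits of space. For every branching program of width $\omega$ that reads the blocks once and in order, the acceptance probability is within $\zeta$ of its value on uniformly random blocks.
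\end{theorem}

\section{Continual Released Summing with a Bounded Total}\label{sec:sum}

In this section we release the prefix sums of a stream whose total is at most $K$, with additive error $\eta_0K$. Let $R$ be a power of two, and let $u=(u_I)$ be indexed by the dyadic intervals of $[R]$. We write $Z_k(u)$ for the sum of $u_I$ over the maximal dyadic intervals contained in $[k]$, and we put $Z_0(u)=0$.

\begin{algorithm}[ht]
\small
\caption{Summing with a Bounded Total}\label{alg:sum}
\KwIn{Non-negative integers $c_1,\dots,c_M$, a bound $K$, and parameters $\eta_0\in(0,1/2]$, $\eps_0>0$.}
\KwOut{An estimate of $c_1+\dots+c_i$ after each $c_i$.}
$\eps_1\gets\eps_0/3$, $\alpha\gets\eta_0K/3$, $R\gets2^{\lceil\log_2(6/\eta_0)\rceil}$, $h\gets1+\log_2R$, $z_0\gets4h^2/\eps_1$.\\
Draw independent $u_I\sim\lap(h/\eps_1)$ and accept them with probability $\min(1,e^{-\eps_1(\|Z(u)\|_\infty-z_0)})$. Repeat until a draw is accepted, and let $Z\gets Z(u)$.\\
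Open an empty group with threshold $\alpha+\lap(2/\eps_1)$, and let $k\gets0$.\\
\For{$i=1$ \KwTo $M$}{
 \If{$k<R$}{
  Add $c_i$ to the open group.\\
  \If{the sum of the open group plus $\lap(4/\eps_1)$ is at least its threshold}{
   Close the group and let $k\gets k+1$. Open an empty group with a fresh threshold $\alpha+\lap(2/\eps_1)$.
  }
 }
 Output $Z_k$ plus the sum of all closed groups.
}
\end{algorithm}

\begin{lemma}[DP guarantee]\label{lem:sum_dp}
Algorithm~\ref{alg:sum} is $\eps_0$-DP.
\end{lemma}
\begin{proof}
The probability of a given sequence of closing times is a product with one factor for each group. Each factor is the probability of an outcome of AboveThreshold on the partial sums of that group. Only one factor involves the changed entry, so the closing times are $\eps_1$-DP by Theorem~\ref{thm:svt}.

Fix the closing times, which are independent of $Z$. For $k\in[R]$, let $s_k$ be the sum of the closed groups among the first $k$ groups. The outputs are determined by $s+Z$. On a neighboring stream, $s$ is either unchanged or changed by $\pm(\mathbf 1_{k\geq j})_{k\in[R]}$ for some $j$. This change is cancelled by adding $\mp1$ to $u_I$ for the $h$ dyadic intervals $I$ that contain $j$. The accepted vector $u$ has density proportional to
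\[
\exp\Big(-\frac{\eps_1}{h}\|u\|_1-\eps_1\max\big(0,\|Z(u)\|_\infty-z_0\big)\Big).
\]
The shift changes $\|u\|_1$ by at most $h$ and $\|Z(u)\|_\infty$ by at most $1$, so it changes the density by a factor of at most $e^{2\eps_1}$. The total privacy loss is $3\eps_1=\eps_0$.
\end{proof}

\begin{theorem}[Summing with a bounded total]\label{thm:sum}
There is an absolute constant $C$ with the following property. Let $\xi_0\in(0,1/2]$ and
\[
\eps_0\geq C\cdot\frac{\ln(M/\xi_0)+\ln^2(1/\eta_0)}{\eta_0K}.
\]
Algorithm~\ref{alg:sum} is $\eps_0$-DP and uses $O(1/\eta_0)$ space. If $\sum_ic_i\leq K$, then with probability at least $1-\xi_0$ all its outputs have additive error at most $\eta_0K$.
\end{theorem}
\begin{proof}
Privacy is Lemma~\ref{lem:sum_dp}, and the space is $O(R)$.

Before the rejection step, $Z_k(u)$ is a sum of at most $h$ independent variables with $\E\exp(\pm\eps_1u_I/(2h))=4/3$. Hence
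\[
\Pr[\|Z(u)\|_\infty>z_0]\leq 2R\,(4/3)^he^{-2h}=(8/3)^he^{-2h}\leq1/2,
\]
and each draw is accepted with probability at least $1/2$. A draw with $\|Z(u)\|_\infty>z_0+z$ is accepted with probability at most $e^{-\eps_1z}$. So the accepted draw satisfies $\Pr[\|Z\|_\infty>z_0+z]\leq2e^{-\eps_1z}$. Since $h=O(\ln(1/\eta_0))$, for large $C$ we have $\|Z\|_\infty\leq\alpha$ except with probability $\xi_0/2$.

The comparisons involve at most $2M$ Laplace variables. Each exceeds $\alpha/4$ in absolute value with probability at most $e^{-\eps_1\alpha/16}\leq\xi_0/(4M)$. Suppose that none does. Then every closed group has sum at least $\alpha/2$, and the open group has sum at most $3\alpha/2$ whenever an output is made. If $R$ groups are closed, then they have total at least $R\alpha/2\geq K$, so all later entries are zero. Every output therefore has error at most $3\alpha/2+\alpha\leq\eta_0K$.
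\end{proof}

\section{Streaming Clocks for $\ell_p$ Frequency Moments}\label{sec:clock}

In Section~\ref{sec:sensitivity} we define clocks and show that their distribution is insensitive to the stream. In Section~\ref{sec:weights} we express this distribution through random weights. In Section~\ref{sec:loads} we estimate the weighted frequencies, and in Section~\ref{sec:simulate} we build a clock in small space.

\subsection{Clocks and Their Sensitivity}\label{sec:sensitivity}

\begin{definition}[Clock]
For a stream $\cS$ and $\Lambda\geq1$, let $\pi_{\cS,\Lambda}$ be the distribution of $\tau\in[T]\cup\{\infty\}$ given by $\Pr[\tau>t]=e^{-F(t)/\Lambda}$ for $t\in[T]$. A \emph{$(\Lambda,\delta)$-clock} is a randomized one-pass algorithm that rings at most once, such that on every stream $\cS$ the distribution of its ringing timestamp is within total variation distance $\delta$ of $\pi_{\cS,\Lambda}$. The value $\infty$ means that it never rings.
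\end{definition}

\begin{lemma}\label{lem:sensitivity}
If $\cS$ and $\cS'$ are neighboring, then $\tv(\pi_{\cS,\Lambda},\pi_{\cS',\Lambda})=O(\Lambda^{-1/q})$.
\end{lemma}
\begin{proof}
By the triangle inequality, we may assume that at some timestamp $t_0$ the stream $\cS$ has $\perp$ and $\cS'$ has an element $a$. Let $F$ and $f_a$ refer to $\cS$, let $F'$ refer to $\cS'$, and put $d(t)=F'(t)-F(t)$. Then $d(t)=0$ for $t<t_0$, and $d(t)=g(f_a(t))$ for $t\geq t_0$, where $g(x)=(x+1)^p-x^p$.

Independently for each $t$, couple Poisson variables $X_t$ and $X'_t$ with means $(F(t)-F(t-1))/\Lambda$ and $(F'(t)-F'(t-1))/\Lambda$, by writing the one with larger mean as the other plus an independent Poisson variable. They differ with probability at most $|d(t)-d(t-1)|/\Lambda$. Let $\tau$ be the first $t$ with $X_t>0$, and define $\tau'$ in the same way. These have the two distributions in the statement.

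If $\tau\neq\tau'$, then $X_t\neq X'_t$ for some $t\leq\sigma:=\min(\tau,T)$. The event $\sigma\geq t$ depends only on the steps before $t$. Therefore
\[
\Pr[\tau\neq\tau']\leq\frac1\Lambda\,\E\sum_{t\leq\sigma}|d(t)-d(t-1)|.
\]

\xhdr{Case 1, $p\leq1$:} The function $g$ is non-increasing with values in $[0,1]$, so the sum is at most $2$.

\xhdr{Case 2, $p>1$:} The function $d$ is non-decreasing, so the sum equals
\[
d(\sigma)\leq p\,(f_a(\sigma)+1)^{p-1}\leq p\,\big(F(\sigma-1)^{1/p}+2\big)^{p-1}.
\]
If $F(\sigma-1)>z\Lambda$, then $\tau$ exceeds the first $t$ with $F(t)>z\Lambda$. This has probability at most $e^{-z}$. Thus $F(\sigma-1)/\Lambda$ is stochastically dominated by an exponential variable of mean $1$, and $\E\, d(\sigma)=O(\Lambda^{1-1/p})$.
\end{proof}

\subsection{Random Weights}\label{sec:weights}

Fix $\Lambda\geq1$ and $\delta\in(0,1/2)$. Let $L=\lceil\ln(nT\Lambda/\delta)\rceil+L_0$. The integer constant $L_0$ is chosen last, and is so large that every polynomial in $L$ appearing below is at most $e^L$. We call a quantity \emph{negligible} if it is $O(e^{-2L})$. Until the proof of Theorem~\ref{thm:clock} we assume $p>0$.

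For the analysis, let $t^*$ be the first timestamp with $F(t^*)\geq2L\Lambda$, or $T$ if there is none. Since $F(t)\leq2^pF(t-1)+1$, we have
\begin{equation}\label{eq:A}
F(t^*)\leq A\Lambda,\qquad\text{where } A=(2^{p+1}+1)L.
\end{equation}

Let $m$ be a sufficiently large constant integer multiple of $L$. Let $V$ be the position of the $m$-th arrival of a Poisson process of rate $m$, and let $\kappa=1/\E[V^{-p}]$. Since $\E V=1$, Jensen's inequality gives $\kappa\leq1$. The variable $mV$ has the Gamma distribution of shape $m$, and reweighting by $\kappa V^{-p}$ changes the shape to $m-p$. Chernoff bounds for these two Gamma distributions give
\begin{equation}\label{eq:gamma}
\Pr[V\notin(1/2,2]]\leq e^{-10L},\qquad \kappa\,\E\big[V^{-p}\mathbf 1_{V\leq1/2}\big]\leq e^{-10L}.
\end{equation}

Every element will own a list of \emph{tokens}. A token $v$ of the element $a$ has a weight $w_v>0$, and its \emph{load} at time $t$ is $y_v(t)=w_vf_a(t)$. In the analysis it also has a threshold $V_v$, which is an independent copy of $V$. We say that $v$ \emph{has fired} by time $t$ if $y_v(t)\geq V_v$.

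\begin{lemma}[Weights]\label{lem:weights}
There are numbers $D,H=O(L)$, $W=O(\phi L^2)$ and $\theta=e^{-O(L)}$, and a procedure that computes the token list of any element from a random seed of $O(L^3)$ bits, in $O(L^3)$ bits of space. Each list has at most $D$ tokens, and each weight is a multiple of $\theta$ in $(0,2]$. For every stream the following hold.
\begin{enumerate}
\item For each $t\leq t^*$, the probability that no token has fired by time $t$ differs negligibly from $e^{-F(t)/\Lambda}$.
\item Except with negligible probability, the weights are \emph{good}: at most $H$ tokens have $y_v(t^*)\geq1/8$, and $\sum_v\min(1,y_v(t^*))^2\leq W$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from ideal weights, make them finite, and then derandomize them.

\xhdr{Ideal weights.} Let the weights of each element form an independent Poisson point process on $(0,\infty)$, in which the expected number of weights in $[w,\infty)$ is $\kappa w^{-p}/\Lambda$. The number of tokens that have fired by time $t$ is then Poisson with mean
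\begin{equation}\label{eq:mean}
\sum_a\frac{\kappa}{\Lambda}\,f_a(t)^p\,\E[V^{-p}]=\frac{F(t)}{\Lambda}.
\end{equation}
So item 1 holds with no error.

\xhdr{Finite weights.} Let $w_0=(A\Lambda)^{-1/p}/2$, and let $\theta$ be the largest power of two that is at most $w_0e^{-10L}$. Discard the tokens of weight below $w_0$, and replace each remaining weight $w$ by $\min(2,\theta\lceil w/\theta\rceil)$. Each element keeps a Poisson number of tokens, with mean at most $2^pA$. For $t\leq t^*$, a token can change the event in item 1 in only three ways.
\begin{itemize}
\item It is discarded although it has fired. By~\eqref{eq:A} its load is at most $1/2$, so $V_v\leq1/2$. Computing as in~\eqref{eq:mean}, the expected number of such tokens is at most $A\kappa\,\E[V^{-p}\mathbf 1_{V\leq1/2}]$.
\item Its weight is lowered to $2$ and it no longer fires. Then $V_v>2$. The expected number of such tokens is at most $n2^pA\Pr[V>2]$.
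\item Its weight is raised, by a factor of at most $1+e^{-10L}$, and it fires only because of this. By~\eqref{eq:mean}, the expected number of such tokens is at most $((1+e^{-10L})^p-1)A$.
\end{itemize}
Using~\eqref{eq:gamma}, all three numbers are negligible. This proves item 1 for the finite weights.

For item 2, bound each new weight by twice the ideal weight $w$. The expected number of kept tokens with $2wf_a(t^*)\geq s$ is at most $2^pA\min(n,s^{-p})$. For $s=1/8$ this is $O(L)$. Moreover, the sum of $\min(1,2wf_a(t^*))^2$ over the kept tokens has expectation at most
\[
2^pA\int_0^1 2s\min(n,s^{-p})\,ds\leq2^pA\left(n^{1-2/p}+\int_{n^{-1/p}}^1\frac{2\phi}{s}\,ds\right)=O(\phi L^2).
\]
Here we used $s^{2-p}\leq\phi$ for $s\in[n^{-1/p},1]$. Lemma~\ref{lem:poisson} with $z=10L$ gives item 2 for suitable $H$ and $W$.

The same lemma shows that a list has at most $D=O(L)$ tokens, except with probability $e^{-10L}$. Given the length of a list, its weights are independent and take $e^{O(L)}$ possible values. We sample the length and each weight by inverting the distribution function to $O(L)$ bits. This produces a list of at most $D$ tokens from a block of $O(L^2)$ random bits, with total variation error $O(e^{-10L})$. The error over all $n$ elements is negligible.

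\xhdr{Pseudorandom weights.} Take the $n$ blocks from Theorem~\ref{thm:nisan}, with width $e^{O(L)}$ and error $e^{-10L}$. The seed has $O(L^3)$ bits. Fix the stream and index the tokens by $[n]\times[D]$. For fixed $t$ and fixed thresholds, the event in item 1 is decided by a branching program of width $2$ that reads the blocks of the elements $1,\dots,n$ in order. Averaging over the thresholds preserves the error bound. The event in item 2 is decided by a program that keeps two counters of $O(L)$ bits. So both probabilities change negligibly.
\end{proof}

\subsection{Unbiased Estimates of the Loads}\label{sec:loads}

A \emph{sketch} is a CountSketch of the vector of loads. It has an odd number $\Theta(L)$ of rows and $B$ buckets in each row, where $B$ is the smallest power of two that is at least $10(H+64W)$. A row assigns a bucket $h(v)$ and a sign $s(v)$ to each $v\in[n]\times[D]$, using its own seed for Theorem~\ref{thm:nisan}. Bucket $i$ stores $\sum_{u:h(u)=i}s(u)y_u(t)$, which is updated from the token list of $a_t$. The estimate of $y_v(t)$ is the median, over the rows, of $s(v)$ times the content of bucket $h(v)$.

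\begin{lemma}\label{lem:sketch}
A sketch can be implemented in $O(\phi L^3)$ words so that the following holds. Fix good weights, a token $v$ and a timestamp $t\leq t^*$. The estimate of $y_v(t)$ is within total variation distance $e^{-9L}$ of a variable $y_v(t)+Y$, where $Y$ is symmetric about $0$ and $|Y|\leq1/8$.
\end{lemma}
\begin{proof}
First let $h$ and $s$ be truly random. The error of a row is $s(v)\sum_{u\neq v:h(u)=h(v)}s(u)y_u(t)$, which is symmetric. With probability at least $1-H/B$, no token in this sum has $y_u(t^*)\geq1/8$. Loads never decrease, so the contribution of the remaining tokens has second moment at most $W/B$. By Chebyshev's inequality, the error of the row exceeds $1/8$ in absolute value with probability at most $(H+64W)/B\leq1/10$.

The median of independent symmetric errors is symmetric. With enough rows, it exceeds $1/8$ in absolute value with probability at most $e^{-10L}$. Let $Y$ be this median, replaced by $0$ in the exceptional case.

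Now consider pseudorandom $h$ and $s$. All partial sums in a bucket are multiples of $\theta$ of absolute value at most $2DT$, so they take $e^{O(L)}$ values. For each bucket $i$ and value $z$, the event that $h(v)=i$ and the row returns $z$ is decided by a read-once program of width $e^{O(L)}$. There are $e^{O(L)}$ such events. So a seed of $O(L^2)$ bits changes the distribution of the row's answer by at most $e^{-11L}$ in total variation. Summing over the rows proves the claim. The space is $O(L(B+L))=O(\phi L^3)$ words.
\end{proof}

\subsection{Simulating the Thresholds}\label{sec:simulate}

Algorithm~\ref{alg:clock} never draws the thresholds $V_v$. Its counter $c_v$ plays the role of the number of Poisson arrivals in $[0,y_v(t)]$. Each coin and each Poisson variable in it is sampled with $O(L)$ bits of precision, to total variation error $e^{-10L}$.

\begin{algorithm}[ht]
\small
\caption{Clock for the $\ell_p$ Frequency Moment ($p>0$)}\label{alg:clock}
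\KwIn{A stream $a_1,\dots,a_T$, a scale $\Lambda\geq1$, and an error parameter $\delta$.}
\KwOut{At most one ring.}
Draw the seed for the weights (Lemma~\ref{lem:weights}). Initially no token is active.\\
Initialize independent sketches: one \emph{gate} sketch, and $H$ batches of $6m$ \emph{reserve} sketches.\\
\For{each timestamp $t$ with $a_t\neq\perp$}{
 Update all sketches.\\
 \For{each token $v$ of $a_t$}{
  Let $\hat y$ be the estimate of $y_v(t)$ from the gate sketch.\\
  \uIf{$v$ is active}{$c_v\gets c_v+\poi(mw_v)$.}
  \ElseIf{$\hat y\geq1/4$}{
   If $H$ tokens are already active, ring and stop.\\
   Make $v$ active and assign the next unused batch to it.\\
   \uIf{$\hat y>5/2$}{$c_v\gets m$.}
   \Else{
    $Q\gets\min(\poi(3m),6m)$.\\
    For each $l\in[Q]$, flip a coin with head probability $\hat y_l/3$ clipped to $[0,1]$, where $\hat y_l$ is the estimate of $y_v(t)$ from the $l$-th sketch of the batch.\\
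    $c_v\gets$ the number of heads.
   }
  }
  If $v$ is active and $c_v\geq m$, ring and stop.
 }
}
\end{algorithm}

\begin{lemma}\label{lem:simulate}
Fix good weights. For every $t\leq t^*$, the probability that Algorithm~\ref{alg:clock} has rung by time $t$ differs negligibly from the probability that some token has fired by time $t$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sketch} and a union bound, except with negligible probability the gate sketch has error at most $1/8$ for all tokens and all timestamps up to $t^*$. Fix its seeds so that this holds. For the analysis, let the algorithm run until $t^*$ even after a counter reaches $m$.

The time $t_v$ at which a token $v$ becomes active is now deterministic, and so is its batch. We put $t_v=\infty$ if $v$ does not become active by time $t^*$. A load is tested whenever it changes, so $y_v(t)<3/8$ for all $t\leq t^*$ with $t<t_v$. A token that passes the test has load at least $1/8$. Since the weights are good, at most $H$ tokens pass it, and the batches do not run out.

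Let $(\mathcal N_v)_v$ be independent Poisson processes of rate $m$, where $\mathcal N_v(y)$ counts the arrivals in $[0,y]$. Let $V_v$ be the $m$-th arrival of $\mathcal N_v$.

Consider a token $v$ whose counter is initialized with coins, and let $y=y_v(t_v)$. Then $y\in[1/8,21/8]$. The reserve sketches are independent of each other and of the gate sketch, and each is queried at most once, at a fixed token and time. So by Lemma~\ref{lem:sketch}, at negligible total cost we may replace their answers by independent variables $y+Y_l$, with $Y_l$ symmetric and $|Y_l|\leq1/8$. These lie in $[0,3]$. Hence no clipping occurs, and the coins are independent with head probability exactly $y/3$. The cap on $Q$ and the finite precision also have negligible effect.

After these changes, the initial value of $c_v$ is distributed as $\poi(my)$. Each later occurrence of the element raises the load by $w_v$ and adds an independent $\poi(mw_v)$ to $c_v$. Different tokens use independent randomness. We can therefore couple the algorithm with the processes so that, except with negligible probability,
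\[
c_v=\mathcal N_v(y_v(t))\quad\text{at all times } t\in[t_v,t^*],\ \text{for all tokens $v$ initialized with coins.}
\]
By~\eqref{eq:gamma} we may also assume $V_v\in(1/2,2]$ for all of the at most $nD$ tokens.

We claim that at every time $t\leq t^*$, a token $v$ is active with $c_v\geq m$ if and only if $y_v(t)\geq V_v$. If $t<t_v$, both statements are false. If $t\geq t_v$ and $c_v$ was initialized to $m$, then $y_v(t)>19/8>V_v$, and both are true. Otherwise $c_v=\mathcal N_v(y_v(t))$, which is at least $m$ exactly when $y_v(t)\geq V_v$. This proves the claim and the lemma.
\end{proof}

\begin{theorem}[Streaming clocks]\label{thm:clock}
For every $p\geq0$, $\Lambda\geq1$ and $\delta\in(0,1/2)$, there is a $(\Lambda,\delta)$-clock that uses $O(\phi\log^5(nT\Lambda/\delta))$ words of $O(\log(nT\Lambda/\delta))$ bits.
\end{theorem}
\begin{proof}
Let $\tau$ be the ringing time, and let $e_t=|\Pr[\tau>t]-e^{-F(t)/\Lambda}|$. The total variation distance from $\pi_{\cS,\Lambda}$ is at most $\sum_{t\in[T]}e_t$. If every $e_t$ is negligible, this is $O(Te^{-2L})$, which is at most $\delta$ when $L_0$ is large.

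For $p>0$ we use Algorithm~\ref{alg:clock}. Lemmas~\ref{lem:weights} and~\ref{lem:simulate} show that $e_t$ is negligible for $t\leq t^*$. If $t>t^*$, then $F(t^*)\geq2L\Lambda$, so both $e^{-F(t)/\Lambda}$ and $\Pr[\tau>t]\leq\Pr[\tau>t^*]$ are negligible. The space is dominated by the $1+6mH=O(L^2)$ sketches, which take $O(\phi L^5)$ words in every execution.

For $p=0$, mark each element with probability $1-e^{-1/\Lambda}$, rounded to $10L$ bits, and ring when a marked element first arrives. With independent marks, $e_t$ is negligible. The event $\tau>t$ is decided by a read-once program of width $2$. So we may take the marks from Theorem~\ref{thm:nisan}, with a seed of $O(L^2)$ bits.
\end{proof}

\section{Continual Released $\ell_p$ Frequency Moment Estimation}\label{sec:moment}

In this section we combine the clocks with the summing algorithm. Let
\[
E=\ln(T_\eps/\xi)+\ln^2(1/\eta).
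\]
We first assume $E/(\eps\eta)\leq T$, and we remove this assumption in the proof of Theorem~\ref{thm:upper}.

\begin{algorithm}[ht]
\small
\caption{$\ell_p$ Frequency Moment Estimation}\label{alg:moment}
\KwIn{A stream $a_1,\dots,a_T$ and parameters $\eps,\eta,\xi$.}
\KwOut{An estimate $\hat F(t)$ at every timestamp $t$.}
Let $\Lambda_j=2^j\,(C_3E/(\eps\eta))^q$, and let $J\geq0$ be the smallest index with $\Lambda_J\geq4T^q$.\\
$K\gets\lceil C_2\eta^{-2}\ln(T_\eps/\xi)\rceil$, $\eps_0\gets C_1E/(\eta K)$, $\eta_0\gets\eta/120$, $\delta\gets\eta_0/\Lambda_J$, $b\gets\lceil1/\eps\rceil$, $\hat F\gets0$.\\
For each $j\in\{0,\dots,J\}$, start $K$ independent $(\Lambda_j,\delta)$-clocks and a copy $\mathcal C_j$ of Algorithm~\ref{alg:sum} with parameters $M=\lfloor T/b\rfloor$, $K$, $\eta_0$, $\eps_0$.\\
\For{$t=1$ \KwTo $T$}{
 Give $a_t$ to all clocks.\\
 \If{$b$ divides $t$}{
  For each $j$, give $\mathcal C_j$ the number of clocks of scale $\Lambda_j$ that rang during $(t-b,t]$. Let $\hat G_j$ be its output divided by $K$, or $0$ if that is negative.\\
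  If some $j$ has $\hat G_j\leq1/2$, take the smallest such $j$ and set $\hat F\gets-\Lambda_j\ln(1-\hat G_j)$.
 }
 Output $\hat F(t)=\hat F$.
}
\end{algorithm}

The constants in Algorithm~\ref{alg:moment} are chosen in the order $C_1,C_2,C_3$. Let $\xi_0=\xi/(2(J+1))$. For any $C_3\geq1$ we have $\Lambda_0\geq\eps^{-q}$, so $J+1=O(\log T_\eps)$. Also $M\leq T_\eps$. Hence $\ln(M/\xi_0)+\ln^2(1/\eta_0)=O(E)$, and we choose $C_1$ so that $\eps_0$ satisfies the condition of Theorem~\ref{thm:sum}. Next, $\eta E\leq\ln(T_\eps/\xi)$ gives $\eps_0\leq C_1/C_2$. We choose $C_2$ so that $\eps_0\leq1/2$ and $2e^{-2K\eta_0^2}\leq\xi_0$.

\begin{lemma}[DP guarantee]\label{lem:moment_dp}
If $C_3$ is large enough, then Algorithm~\ref{alg:moment} is $\eps$-DP.
\end{lemma}
\begin{proof}
The outputs of $\mathcal C_j$ depend on the stream only through the $K$ ringing times at scale $\Lambda_j$, which are independent and identically distributed. Changing one ringing time changes at most two inputs of $\mathcal C_j$, each by $1$. So $\mathcal C_j$ is $2\eps_0$-DP as a function of the ringing times.

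By Lemma~\ref{lem:sensitivity}, the distributions of a ringing time on two neighboring streams are at distance $d_j\leq O(\Lambda_j^{-1/q})+2\delta=O(\Lambda_j^{-1/q})$. By Lemma~\ref{lem:amplify}, the privacy loss of $\mathcal C_j$ with respect to the stream is at most
\[
(e^{2\eps_0}-1)Kd_j\leq4\eps_0Kd_j=O\left(\frac{C_1E}{\eta\Lambda_j^{1/q}}\right)=O\left(\frac{C_1}{C_3}\cdot\eps\,2^{-j/q}\right).
\]
The scales use independent randomness, so the losses add. Their sum is at most $\eps$ for large $C_3$. The estimates $\hat F(t)$ are a post-processing of the outputs of $\mathcal C_0,\dots,\mathcal C_J$.
\end{proof}

\begin{lemma}[Approximation guarantee]\label{lem:moment_acc}
With probability at least $1-\xi$, for all $t\in[T]$,
\[
|\hat F(t)-F(t)|\leq\frac\eta2F(t)+O\left(\eta\left(\frac{E}{\eps\eta}\right)^q\right).
\]
\end{lemma}
\begin{proof}
Let $G_j(t)=1-e^{-F(t)/\Lambda_j}$. The value $\hat G_j$ differs from $G_j(t)$ through the error $\delta$ of the clocks, the sampling error, and the error of $\mathcal C_j$ divided by $K$. By Lemma~\ref{lem:dkw} and Theorem~\ref{thm:sum}, with probability at least $1-2(J+1)\xi_0=1-\xi$ each of these is at most $\eta_0$, for all $j$ and all multiples $t$ of $b$. Assume this, so that $|\hat G_j-G_j(t)|\leq\eta/40$.

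Let $t$ be a multiple of $b$. Since $G_J(t)\leq F(t)/\Lambda_J\leq1/4$, the algorithm finds an index $j$. Both $\hat G_j$ and $G_j(t)$ lie in $[0,0.6]$, where $-\ln(1-x)$ has derivative at most $5/2$. So $|\hat F(t)-F(t)|\leq\eta\Lambda_j/16$. If $j>0$, then $G_{j-1}(t)\geq0.4$, which gives $F(t)\geq\Lambda_{j-1}\ln(5/3)\geq\Lambda_j/4$. In either case,
\begin{equation}\label{eq:blockend}
|\hat F(t)-F(t)|\leq\eta F(t)/4+\eta\Lambda_0/16.
\end{equation}
This also holds at $t=0$, where both values are $0$.

For general $t$, let $t'\leq t$ be the largest multiple of $b$. Then $\hat F(t)=\hat F(t')$ and $t-t'\leq1/\eps$. If $p\leq1$, then $F(t)-F(t')\leq1/\eps\leq\eta\Lambda_0$. If $p>1$, then each step up to time $t$ raises $F$ by at most $p\max_af_a(t)^{p-1}\leq pF(t)^{1-1/p}$. Distinguishing whether $F(t)^{1/p}$ exceeds $4p/(\eps\eta)$, we get
\[
F(t)-F(t')\leq\frac p\eps F(t)^{1-1/p}\leq\frac\eta4F(t)+\frac p\eps\left(\frac{4p}{\eps\eta}\right)^{p-1}=\frac\eta4F(t)+O(\eta\Lambda_0).
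\]
Adding~\eqref{eq:blockend} at time $t'$ completes the proof.
\end{proof}

\begin{theorem}[Streaming continual release of the $\ell_p$ frequency moment]\label{thm:upper}
Let $p\geq0$, $n,T\geq1$, $\eps\in(0,1]$, $\eta\in(0,1/2]$ and $\xi\in(0,1/10]$, and let $\Delta$ be as in~\eqref{eq:params}. There is an $\eps$-DP algorithm that, with probability at least $1-\xi$, outputs at every timestamp $t\in[T]$ a
\[
\Big(1+\eta,\ O_p\big(\min(T,\Delta)\cdot\min(T,\Delta/\eta)^{q-1}\big)\Big)\text{-approximation}
\]
to $F(t)$. It uses $O_p\big(\phi\,\eta^{-2}\log^7(nT/(\eta\xi))\big)$ words of $O_p(\log(nT/(\eta\xi)))$ bits.
\end{theorem}
\begin{proof}
Note that $\eps\Delta\geq1$. There are three cases.

\xhdr{Case 1, $\Delta\leq\eta T$:} Here $1/\eta\leq\eps T$, so $N=1/\eta$ and $E=\eps\Delta$. We run Algorithm~\ref{alg:moment}. Lemma~\ref{lem:moment_dp} gives privacy. Lemma~\ref{lem:moment_acc} gives the approximation guarantee, because $1-\eta/2\geq1/(1+\eta)$. There are $(J+1)K=O(\eta^{-2}\log^2(T/\xi))$ clocks. Since $\Lambda_J=O(T^q)$, each uses $O(\phi\log^5(nT/\eta))$ words by Theorem~\ref{thm:clock}. The summing algorithms use $O((J+1)/\eta)$ words in total.

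\xhdr{Case 2, $\eta T<\Delta\leq T/2$:} We run Algorithm~\ref{alg:moment} with $\eta'=\Delta/T$ in place of $\eta$. Since $1/\eta'\leq\min(1/\eta,\eps T)\leq N$, the corresponding quantity $E'$ is at most $\eps\Delta$, and so $E'/(\eps\eta')\leq T$. By Lemma~\ref{lem:moment_acc} and $F(t)\leq T^q$, the total error is $O(\eta'T^q)=O(\Delta T^{q-1})$. The space bound holds because $\eta'>\eta$.

\xhdr{Case 3, $\Delta>T/2$:} Here $\Gamma(\Delta)\geq T^q/2$, and it suffices to output $0$ at every timestamp.
\end{proof}

\section{Lower Bounds on the Additive Error}\label{sec:lower}

In this section, $\mathcal A$ is an $\eps$-DP algorithm that on every stream, with probability at least $1-\xi$, outputs a $(1+\eta,\gamma)$-approximation to $F(t)$ for all $t$. If $p<1$ we assume $n\geq T$.

We encode $x\in\{0,1\}^T$ as a stream. If $x_t=0$, then $a_t=\perp$. If $x_t=1$, then $a_t$ is the element $1$ when $p\geq1$, and the element $t$ when $p<1$. In both cases
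\[
F(t)=(x_1+\dots+x_t)^q,
\]
and strings that differ in one bit give neighboring streams. We write $\Delta=\Delta_1+\Delta_2$, where $\Delta_1=\ln(T_\eps/\xi)/\eps$ and $\Delta_2=(\ln^2N)/\eps$, and we treat the two terms separately.

\begin{lemma}\label{lem:packing}
$\gamma=\Omega(\Gamma(\Delta_1))$.
\end{lemma}
\begin{proof}
Let $k=\lceil\min(T,\Delta_1)/6\rceil$ and $B=\lfloor\min(T/2,k/(6\eta))\rfloor$. The last $\lceil T/2\rceil$ positions contain $r\geq\max(1,T/(4k))$ disjoint blocks of $k$ consecutive positions. Let $x^0$ consist of $B$ ones followed by zeros. For $j\in[r]$, let $x^j$ be $x^0$ with block $j$ filled with ones.

Suppose that $(1+\eta)B^q+\gamma<(B+k)^q/(1+\eta)-\gamma$. Let $\mathcal O_j$ be the event that block $j$ is the first block at whose end the output exceeds $(1+\eta)B^q+\gamma$. On $x^j$, this event has probability at least $1-\xi\geq0.9$. The events are disjoint, and on $x^0$ their union has probability at most $\xi$. With $u=\eps k$, group privacy gives $e^u\geq0.9r/\xi\geq9$, so $u>2$. Since $\eps T\leq4ur$,
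\[
T_\eps/\xi\leq(2+4u)r/\xi\leq(2+4u)e^u/0.9\leq e^{3u}.
\]
Hence $u\leq\eps\Delta_1/6+1\leq u/2+1$, which contradicts $u>2$.

It follows that $2(1+\eta)\gamma\geq(B+k)^q-(1+\eta)^2B^q$. We have $(B+k)^q-B^q\geq k(B+k)^{q-1}$ and $((1+\eta)^2-1)B^q\leq3\eta B^q\leq\frac k2(B+k)^{q-1}$. Therefore $\gamma\geq k(B+k)^{q-1}/6$. Finally, $B+k\geq\min(T,\Delta_1/\eta)/36$.
\end{proof}

For the second term we need the lower bound for continual counting of~\cite{BDL26,HL26}. They state it for the expected error, while we need it for a constant failure probability. Appendix~\ref{sec:appendix} proves this form by a variant of the tree argument of~\cite{HL26}.

\begin{lemma}[Continual counting, after~\cite{BDL26,HL26}]\label{lem:counting}
Let $h\geq800$ be an integer and let $k=\lfloor h/(200\eps)\rfloor$. No $\eps$-DP algorithm estimates all prefix sums of every binary string of length $k3^h$ to within $kh/800$ with probability at least $0.9$.
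\end{lemma}

\begin{lemma}\label{lem:tree}
There is a constant $N_0$, depending only on $p$, such that $\gamma=\Omega(\Gamma(\Delta_2))$ whenever $N\geq N_0$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:counting} with $h=\lfloor(\ln N)/4\rfloor$. For large $N$, the length $\ell=k3^h$ is at most $\sqrt N/\eps$, and $kh/800\geq c\Delta_2$ for an absolute constant $c>0$. Let
\[
B=\left\lfloor\min\left(\frac T2,\ \frac{c\Delta_2}{2^{q+1}\eta}\right)\right\rfloor.
\]
Since $N\leq1/\eta$ and $N\leq2+\eps T$, we have $B=\Omega(N/\eps)$. So for large $N$ we have $\ell\leq B$ and $B+\ell\leq T$.

Given a string of length $\ell$, run $\mathcal A$ on $B$ ones, followed by the string, followed by zeros. From an output $y$, form the estimate $\max(y,0)^{1/q}-B$ of the corresponding prefix sum $s$. This procedure is $\eps$-DP. When $\mathcal A$ succeeds, $|\max(y,0)-(B+s)^q|\leq\eta(2B)^q+\gamma$. For $z,z'\geq0$ we have $|z^q-(z')^q|\geq(z')^{q-1}|z-z'|$. Taking $z'=B+s$, we see that every estimate has error at most
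\[
2^q\eta B+\gamma/B^{q-1}\leq c\Delta_2/2+\gamma/B^{q-1}.
\]
By Lemma~\ref{lem:counting}, this must exceed $c\Delta_2$. Hence $\gamma\geq c\Delta_2B^{q-1}/2=\Omega(\Gamma(\Delta_2))$.
\end{proof}

\begin{theorem}[Optimality of the additive error]\label{thm:lower}
Let the parameters be as in Theorem~\ref{thm:upper}, with $n\geq T$ if $p<1$. Suppose that an $\eps$-DP algorithm, on every stream and with probability at least $1-\xi$, outputs a $(1+\eta,\gamma)$-approximation to $F(t)$ at every timestamp. Then
\[
\gamma=\Omega_p\big(\min(T,\Delta)\cdot\min(T,\Delta/\eta)^{q-1}\big).
\]
This holds even if the algorithm has unlimited space and sees the whole stream in advance.
\end{theorem}
\begin{proof}
The function $\Gamma$ is non-decreasing, and $\Gamma(\lambda x)\leq\lambda^q\Gamma(x)$ for $\lambda\geq1$. If $N<N_0$, then $\Delta=O(\Delta_1)$, and Lemma~\ref{lem:packing} suffices. Otherwise $\Gamma(\Delta)\leq2^q\max(\Gamma(\Delta_1),\Gamma(\Delta_2))$, and we apply Lemmas~\ref{lem:packing} and~\ref{lem:tree}. Neither proof uses that the algorithm is online.
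\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ACS26} A.~Aamand, J.~Y. Chen, and S.~Silwal. Skirting additive error barriers for private turnstile streams. arXiv:2602.10360, 2026.
\bibitem{AMS99} N.~Alon, Y.~Matias, and M.~Szegedy. The space complexity of approximating the frequency moments. \emph{J. Comput. Syst. Sci.}, 1999.
\bibitem{AKO11} A.~Andoni, R.~Krauthgamer, and K.~Onak. Streaming algorithms via precision sampling. In \emph{FOCS}, 2011.
\bibitem{BDL26} K.~Bairaktari, M.~E. Dahl, and K.~G. Larsen. The binary tree mechanism is optimal for differentially private continual counting. arXiv:2607.00876, 2026.
\bibitem{CSS11} T.-H.~H. Chan, E.~Shi, and D.~Song. Private and continual release of statistics. \emph{ACM Trans. Inf. Syst. Secur.}, 2011.
\bibitem{CCF02} M.~Charikar, K.~Chen, and M.~Farach-Colton. Finding frequent items in data streams. In \emph{ICALP}, 2002.
\bibitem{Coh17} E.~Cohen. HyperLogLog hyperextended: Sketches for concave sublinear frequency statistics. In \emph{KDD}, 2017.
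\bibitem{DNPR10} C.~Dwork, M.~Naor, T.~Pitassi, and G.~N. Rothblum. Differential privacy under continual observation. In \emph{STOC}, 2010.
\bibitem{DNRR15} C.~Dwork, M.~Naor, O.~Reingold, and G.~N. Rothblum. Pure differential privacy for rectangle queries via private partitions. In \emph{ASIACRYPT}, 2015.
\bibitem{DR14} C.~Dwork and A.~Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.}, 2014.
\bibitem{EMM23} A.~Epasto, J.~Mao, A.~Mu\~noz Medina, V.~Mirrokni, S.~Vassilvitskii, and P.~Zhong. Differentially private continual releases of streaming frequency moment estimations. In \emph{ITCS}, 2023. arXiv:2301.05605.
\bibitem{FHO21} H.~Fichtenberger, M.~Henzinger, and L.~Ost. Differentially private algorithms for graphs under continual observation. In \emph{ESA}, 2021.
\bibitem{Gan12} S.~Ganguly. A lower bound for estimating high moments of a data stream. arXiv:1201.0253, 2012.
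\bibitem{GTZ26} N.~Gogate, K.~Tomashevsky, and S.~Zhou. A simple black-box framework for differentially private continual release on data streams. arXiv:2611.39229, 2026.
\bibitem{HL26} C.~Harrison and E.~Leeman. Tight lower bounds for differentially private continual counting. arXiv:2609.17650, 2026.
\bibitem{HKMMS20} A.~Hassidim, H.~Kaplan, Y.~Mansour, Y.~Matias, and U.~Stemmer. Adversarially robust streaming algorithms via differential privacy. In \emph{NeurIPS}, 2020.
\bibitem{Ind06} P.~Indyk. Stable distributions, pseudorandom generators, embeddings, and data stream computation. \emph{J. ACM}, 2006.
\bibitem{JKRSS23} P.~Jain, I.~Kalemaj, S.~Raskhodnikova, S.~Sivakumar, and A.~Smith. Counting distinct elements in the turnstile model with differential privacy under continual observation. In \emph{NeurIPS}, 2023.
\bibitem{JW18} R.~Jayaram and D.~P. Woodruff. Perfect $L_p$ sampling in a data stream. In \emph{FOCS}, 2018.
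\bibitem{KV18} V.~Karwa and S.~Vadhan. Finite sample differentially private confidence intervals. In \emph{ITCS}, 2018.
\bibitem{KO94} M.~S. Keane and G.~L. O'Brien. A Bernoulli factory. \emph{ACM Trans. Model. Comput. Simul.}, 1994.
\bibitem{Mas90} P.~Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. \emph{Ann. Probab.}, 1990.
\bibitem{Nis92} N.~Nisan. Pseudorandom generators for space-bounded computation. \emph{Combinatorica}, 1992.
\bibitem{PW24} S.~Pettie and D.~Wang. Universal perfect samplers for incremental streams. arXiv:2407.04931, 2024.
\bibitem{Turnstile26} Private and robust algorithms on turnstile streams. arXiv:2612.36327, 2026.
\bibitem{WPS22} L.~Wang, I.~Pinelis, and D.~Song. Differentially private fractional frequency moments estimation with polylogarithmic space. In \emph{ICLR}, 2022.
\bibitem{Woo04} D.~P. Woodruff. Optimal space lower bounds for all frequency moments. In \emph{SODA}, 2004.
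\end{thebibliography}

\appendix
\section{Missing Details of Section~\ref{sec:lower}}\label{sec:appendix}

\subsection{Proof of Lemma~\ref{lem:counting}}

Identify $[3^h]$ with the leaves of an ordered ternary tree of depth $h$. For a vector $z\in\mathbb R^{3^h}$ and a node $v$, let $z(v)$ be the maximum of $z$ over the leaves below $v$. Call an internal node \emph{rough} for $z$ if the values of its left child and its right child differ by at least $k/2$. For a leaf $j$, call the pair $(z,j)$ \emph{bad} if $\|z\|_\infty\leq kh/400$ and at least $h/10$ ancestors of $j$ are rough for $z$.

\begin{claim}\label{cla:rough}
For every fixed $z$ and a uniformly random leaf $j$, the pair $(z,j)$ is bad with probability at most $e^{-h/100}$.
\end{claim}
\begin{proof}
We may assume $\|z\|_\infty\leq kh/400$. Follow the path from the root to $j$. At a rough node, say that the path \emph{drops} if it moves to whichever of the left and right children has the smaller value. This has probability $1/3$. The value never increases along the path, and each drop lowers it by at least $k/2$. So there are at most $h/100$ drops.

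Let $\rho$ be the number of rough nodes on the path, and let $\rho_0$ be the number of drops. Since $\frac65\left(\frac23+\frac13\cdot\frac12\right)=1$, revealing the path one step at a time gives $\E[(6/5)^\rho2^{-\rho_0}]=1$. By Markov's inequality,
\[
\Pr[\rho\geq h/10]\leq2^{h/100}(6/5)^{-h/10}\leq e^{-h/100}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:counting}]
Suppose that such an algorithm exists. For $X\in\{0,1\}^{3^h}$, form an input by repeating each bit $k$ times, and let $s_X\in\mathbb R^{3^h}$ be the vector of its prefix sums at the ends of the blocks. Draw $X$ and a leaf $j$ uniformly and independently, and let $X'$ be $X$ with bit $j$ flipped. Note that $X'$ is also independent of $j$. Let $Y$ be the algorithm's estimate of $s_X$ on the input formed from $X$.

Since $j$ is independent of $Y-s_X$, Claim~\ref{cla:rough} shows that $(Y-s_X,j)$ is bad with probability at most $e^{-h/100}$. If $Y$ were computed from $X'$, the same bound would hold for $(Y-s_{X'},j)$. The two inputs differ in $k$ positions. So by group privacy, for our $Y$ the pair $(Y-s_{X'},j)$ is bad with probability at most $e^{\eps k}e^{-h/100}\leq e^{-h/200}$. By Hoeffding's inequality, the path to $j$ moves to a middle child at least $h/5$ times, except with probability $e^{-h/30}$.

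For $h\geq800$, these three probabilities sum to less than $0.9$. Hence there is an outcome in which $\|Y-s_X\|_\infty\leq kh/800$, neither pair is bad, and the path moves to a middle child at least $h/5$ times. In this outcome both $Y-s_X$ and $Y-s_{X'}$ have maximum norm at most $kh/800+k\leq kh/400$.

Consider a node at which the path moves to the middle child. The vector $s_{X'}-s_X$ is $0$ below its left child, and is constantly $k$ or constantly $-k$ below its right child. So the node is rough for at least one of $Y-s_X$ and $Y-s_{X'}$. One of these two vectors therefore has at least $h/10$ rough ancestors of $j$. The corresponding pair is bad, which is a contradiction.
\end{proof}

\end{document}
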